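\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[top=3.5cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype}
\usepackage[colorlinks=false, pdfborder={0 0 0}]{hyperref}

\title[Box spaces of virtually nilpotent groups]{A counting proof of the dimension formula for box spaces of virtually nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

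\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short, direct proof of the theorem of Delabie and Tointon that the Hirsch length of a finitely generated virtually nilpotent group is the asymptotic dimension of each of its box spaces.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{box space} assembles a sequence of finite quotients of a group into a single metric space. Its \emph{asymptotic dimension} records how many colours are needed to break all of these quotients into pieces of bounded size, with pieces of the same colour far apart. For virtually nilpotent groups this invariant was determined by Delabie and Tointon \cite{DT}. The aim of this note is to obtain their result by a simple counting argument.

Throughout, $G$ is a finitely generated group with a fixed finite generating set, and $d$ is the resulting word metric on $G$ or on any quotient of $G$. When $G$ is infinite, a decreasing sequence $(N_i)_{i\ge1}$ of normal subgroups of finite index with trivial intersection is called a \emph{filtration}.

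\begin{definition}[box space]
For a filtration $(N_i)$ of $G$, the \emph{box space} $\Box_{(N_i)}G$ is the set $\bigsqcup_i G/N_i$, metrised as follows. Each component carries its word metric, and points of two different components $G/N_i$ and $G/N_j$ are at distance $\diam(G/N_i)+\diam(G/N_j)$.
\end{definition}

Call a family of subsets of a metric space $X$ \emph{$R$-disjoint} if its members are pairwise at distance at least $R$. Write $(R,S)\text{-}\dim X\le n$ if there are $R$-disjoint families $\mathcal U_0,\ldots,\mathcal U_n$ whose members have diameter at most $S$ and together cover $X$.

\begin{definition}[asymptotic dimension]
We have $\asdim X\le n$ if each $R>0$ admits an $S>0$ with $(R,S)\text{-}\dim X\le n$. The least such $n$ is the \emph{asymptotic dimension} of $X$.
\end{definition}

The \emph{Hirsch length} $h(G)$ of a virtually nilpotent group $G$ counts the infinite factors in a subnormal series with finite or cyclic factors. The result we prove is the following.

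\begin{theorem}[Delabie--Tointon \cite{DT}]\label{thm:main}
If $G$ is finitely generated, residually finite and virtually nilpotent, then $\asdim\Box_{(N_i)}G=h(G)$ for every filtration $(N_i)$ of $G$.
\end{theorem}

The substance of the theorem is the upper bound. After earlier work of Szab\'o, Wu and Zacharias \cite{SWZ} and of Finn-Sell and Wu \cite{FW}, it was proved in \cite{DT} in three stages. First, polynomial growth gives a doubling property, and hence some finite bound. Second, an argument of Yamauchi \cite{Yam}, which uses both union theorems of Bell and Dranishnikov \cite{BD1}, lowers any finite bound to $\asdim G$. Third, one quotes the inequality $\asdim G\le h(G)$, which comes from a Hurewicz-type theorem \cite{BD2,DS}. There are now dynamical counterparts of the first two stages \cite{AB,CJMST}, which can be transferred to box spaces by a result of Pilgrim \cite{Pil}, but that route still passes through all three. A theorem of Papasoglu \cite{Pap} bounds asymptotic dimension directly by the degree of polynomial growth. However, this degree exceeds $h(G)$ unless $G$ is virtually abelian.

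Our observation is that Papasoglu's argument inspects balls of just \emph{one} radius, and that at any one radius a suitably chosen generating set of $G$ grows with exponent $h(G)$. Putting these two facts together gives the sharp bound at once. Each fact has a short proof, given in full below, and the only outside input for the upper bound is textbook algebra of nilpotent groups. In particular, we need no preliminary finite bound, no union theorem, no Hurewicz-type theorem and no second definition of asymptotic dimension. The filtration plays no part either, so the upper bound holds for all finite quotients of $G$ simultaneously (Corollary~\ref{cor:upper}).

Section~\ref{sec:background} fixes notation and recalls the known lower bound. Section~\ref{sec:graphs} contains the counting argument. In Section~\ref{sec:nilp} we construct the generating sets and prove Theorem~\ref{thm:main}.

\section{Background}\label{sec:background}

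\noindent\textsc{Word metrics and nilpotent groups.}
Balls $B(x,r)$ are closed. We call $P\subset G$ \emph{symmetric} if $e\in P=P^{-1}$. A finite symmetric generating set $P$ defines a word metric $d_P$ on each quotient of $G$, in which the ball of integer radius $r$ about $x$ is $xP^r$.

We use the following standard facts about a finitely generated virtually nilpotent group $G$; see \cite[Chapter 5]{Rob}. All its subgroups are finitely generated. It has a torsion-free nilpotent normal subgroup of finite index. We have $h(G)=h(Z)+h(G/Z)$ whenever $Z\lhd G$, and $h(G)=0$ exactly when $G$ is finite.

\bigskip
\noindent\textsc{The lower bound.}
Nothing in the rest of this section is new. The first lemma is the standard fact that covers lift; compare \cite{FW}.

\begin{lemma}\label{lem:lift}
Every filtration $(N_i)$ of $G$ satisfies $\asdim\Box_{(N_i)}G\ge\asdim G$.
\end{lemma}

\begin{proof}
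Suppose that $(R,S)\text{-}\dim\Box_{(N_i)}G\le n$. Choose $i$ so that all non-trivial elements of $N_i$ have length greater than $2S+R$. Restrict the given families to $G/N_i$, and let $\pi\colon G\to G/N_i$ be the quotient map. For each non-empty member $U$ pick $u\in U$. Then $\pi^{-1}(U)$ is the union of the pieces $\pi^{-1}(U)\cap B(g,S)$ with $g\in\pi^{-1}(u)$, and these are $R$-disjoint by the choice of $i$. Pieces lying over different members of one family are also at least $R$ apart, as $\pi$ does not increase distances. Hence $(R,2S)\text{-}\dim G\le n$.
\end{proof}

The second lemma is one half of the result of Dranishnikov and Smith that is quoted in \cite{DT}.

\begin{lemma}[{\cite[Theorem 3.5]{DS}}]\label{lem:DS}
If $G$ is virtually nilpotent then $\asdim G\ge h(G)$.
\end{lemma}

A reader content to quote this may go on to Section~\ref{sec:graphs}. For completeness we derive it from two classical theorems. The first, due to Mal'cev and Hall \cite[\S6]{Hall}, says that a finitely generated torsion-free nilpotent group of Hirsch length $h$ is isomorphic to the subgroup $\Z^h$ of $\R^h$, for a group law on $\R^h$ of the form
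\begin{equation}\label{eq:law}
(xy)_i=x_i+y_i+p_i(x_1,\ldots,x_{i-1},y_1,\ldots,y_{i-1})
\end{equation}
with polynomials $p_i$. The second is Lebesgue's covering theorem \cite[Theorem IV~2]{HW}: if a box $\prod_{i=1}^h[0,a_i]$ is covered by finitely many closed sets, none meeting two opposite faces, then some $h+1$ of these sets have a common point.

\begin{proof}[Proof of Lemma~\ref{lem:DS}]
Identify a torsion-free nilpotent subgroup $H$ of finite index with $\Z^h$ as above, and put $K=[0,1]^h$. Solving \eqref{eq:law} one coordinate at a time shows that $HK=\R^h$. Let $R$ exceed the word length of every element of the finite set $H\cap KK^{-1}$, and suppose that $\mathcal U_0,\ldots,\mathcal U_n$ witness $(R,S)\text{-}\dim G\le n$. The compact sets $(U\cap H)K$ form a locally finite cover of $\R^h$. Those coming from a single family are disjoint, so no point lies in more than $n+1$ of them.

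If $x$ and $y$ lie in one of these sets, then $x^{-1}y$ lies in the compact set $K^{-1}(H\cap B(e,S))K$. By \eqref{eq:law}, $|y_i-x_i|$ is then bounded in terms of any bound on $|x_1|,\ldots,|x_{i-1}|$. So if $a_1,\ldots,a_h$ are chosen in turn, each large enough, none of the sets meets two opposite faces of $\prod_i[0,a_i]$. Lebesgue's theorem gives $n\ge h$.
\end{proof}

\section{The dimension of finite spaces with small balls}\label{sec:graphs}

Papasoglu \cite{Pap} uses minimal separating sets to prove that a graph of growth $o(r^{n+1})$ has asymptotic dimension at most $n$. The idea of the next proof is his. We need it only for finite graphs and at a single scale, where it becomes particularly short.

Fix an integer $r\ge1$. Call a set $A$ of vertices of a graph \emph{scattered} if any two vertices joined by a path inside $A$ are at distance at most $2r$ in the graph.

\begin{proposition}\label{prop:count}
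If every ball of radius $r$ in a finite graph has fewer than $\binom{r+n+1}{n+1}$ vertices, then the vertex set is a union of $n+1$ scattered sets.
\end{proposition}

\begin{proof}
Let $V_0$ be the vertex set. Given $V_i$, choose $V_{i+1}\subset V_i$ of least cardinality such that $V_i\setminus V_{i+1}$ is scattered. It suffices to show that $V_{n+1}$ is empty. Suppose that $x\in V_{n+1}$, and for $0\le t\le r$ let $B_t$ and $\Sigma_t$ be the ball and the sphere of radius $t$ about $x$.

Compare $V_{i+1}$ with the set
\[
W=(V_{i+1}\setminus B_t)\cup(V_i\cap\Sigma_t).
\]
A path in $V_i\setminus W$ avoids $\Sigma_t$. So either it stays inside $B_t$, or it stays outside $B_t$ and hence in $V_i\setminus V_{i+1}$. Thus $V_i\setminus W$ is scattered, and minimality gives $|W|\ge|V_{i+1}|$, that is, $|V_i\cap\Sigma_t|\ge|V_{i+1}\cap B_t|$. Summing over spheres, we obtain
\[
|V_i\cap B_t|\ge\sum_{s=0}^t|V_{i+1}\cap B_s|\qquad(0\le t\le r).
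\]
Now $|V_{n+1}\cap B_t|\ge1$ for all $t$, and $\sum_{s=0}^t\binom{s+j}{j}=\binom{t+j+1}{j+1}$. By induction on $j$ we therefore have $|V_{n+1-j}\cap B_t|\ge\binom{t+j}{j}$. For $j=n+1$ and $t=r$ this contradicts the hypothesis.
\end{proof}

Passing to a net lets us count unit balls in place of points. The resulting statement is akin to the comparison of Nagata and Assouad dimensions by Le Donne and Rajala \cite{LR}.

\begin{corollary}\label{cor:net}
Let $X$ be a finite metric space with integer distances. If every ball of radius $5r$ can be covered by fewer than $\binom{r+n+1}{n+1}$ balls of radius $1$, then $(2,10r+4)\text{-}\dim X\le n$.
\end{corollary}

\begin{proof}
Let $V\subset X$ be a maximal set of points at mutual distance at least $3$, and join two points of $V$ by an edge if their distance is at most $5$. A ball of radius $r$ in this graph lies in a ball of radius $5r$ in $X$, and a ball of radius $1$ in $X$ contains at most one point of $V$. So by Proposition~\ref{prop:count}, $V$ is a union of scattered sets $A_0,\ldots,A_n$.

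In the metric of $X$, the components of the subgraph induced on $A_j$ have diameter at most $10r$ and are $6$-disjoint. Their $2$-neighbourhoods therefore form a $2$-disjoint family $\mathcal U_j$ of sets of diameter at most $10r+4$. These families cover $X$ because $V$ is maximal.
\end{proof}

\section{Generating sets of virtually nilpotent groups}\label{sec:nilp}

A nilpotent group looks almost abelian when it is measured with a box that is very long in the central directions. This principle is familiar from Gromov's almost flat manifolds \cite{Gro}, and it underlies the `charts' that Schneider and Seward \cite{SS} build by induction on the nilpotency class. We need only the following weak form of it. The set $P$ is allowed to depend on $\lambda$, which is why the exponent can be $h(G)$ even when the degree of growth is larger.

\begin{proposition}\label{prop:gen}
Let $G$ be virtually nilpotent, let $F\subset G$ be finite and let $\lambda\ge1$ be an integer. Then there are a finite symmetric set $P\supset F$ and a set $T\subset G$ such that
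\[
P^\lambda\subset TP\qquad\text{and}\qquad|T|\le(2\lambda+3)^{h(G)}.
\]
\end{proposition}

\begin{proof}
We use induction on $h(G)$. If $G$ is finite, take $P=G$ and $T=\{e\}$. Otherwise let $H$ be a torsion-free nilpotent normal subgroup of finite index. Its centre $Z$ is normal in $G$ and isomorphic to $\Z^k$ for some $k\ge1$. Conjugation by $G$ acts on $Z$ through the finite group $G/H$, so it preserves some norm on $\R^k\supset Z$. The finite symmetric sets $D_m=\{z\in Z:\|z\|\le m\}$ thus satisfy $gD_m=D_mg$ for all $g\in G$.

Apply the inductive hypothesis to the image of $F$ in $G/Z$, and lift the two resulting sets to $G$. This gives a finite symmetric set $P_0\supset F$ and a set $T_0$ with $|T_0|\le(2\lambda+3)^{h(G)-k}$ and $P_0^\lambda\subset T_0P_0Z$. As $P_0^\lambda$ is finite, in fact $P_0^\lambda\subset T_0P_0D_m$ for some $m>0$.

Let $T_1\subset D_{(\lambda+1)m}$ be a maximal set of points more than $m$ apart in the norm, so that $D_{(\lambda+1)m}\subset T_1D_m$. In $\R^k$, the balls of radius $m/2$ about these points are disjoint and lie in a ball of radius $(2\lambda+3)m/2$. Comparing volumes gives $|T_1|\le(2\lambda+3)^k$. Now put $P=P_0D_m$ and $T=T_0T_1$. Then $P$ is symmetric and contains $F$, and
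\[
P^\lambda=P_0^\lambda D_m^\lambda\subset T_0P_0D_m^{\lambda+1}\subset T_0D_{(\lambda+1)m}P_0\subset T_0T_1D_mP_0=TP.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:upper}
Let $G$ be virtually nilpotent. For each $R\ge1$ there is an $S$ such that every finite quotient $X$ of $G$ satisfies $(R,S)\text{-}\dim X\le h(G)$.
\end{corollary}

\begin{proof}
Write $h=h(G)$, and choose $r$ with
\[
(10r+3)^h<\binom{r+h+1}{h+1}.
\]
This is possible because the right-hand side has degree $h+1$ in $r$. Let $P$ and $T$ be given by Proposition~\ref{prop:gen} for $F=B(e,R)$ and $\lambda=5r$. In $(X,d_P)$, each ball $xP^{5r}$ is covered by the unit balls $xtP$ with $t\in T$, of which there are at most $(10r+3)^h$. So Corollary~\ref{cor:net} gives $(2,10r+4)\text{-}\dim(X,d_P)\le h$.

Since $P\supset B(e,R)$, points with $d_P(x,y)\ge2$ have $d(x,y)>R$. Moreover $d\le Ld_P$, where $L=\max_{p\in P}d(e,p)$. The same families therefore witness $(R,S)\text{-}\dim(X,d)\le h$ with $S=(10r+4)L$, which does not depend on $X$.
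\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:lift} and~\ref{lem:DS} give the lower bound. For the upper bound, let $R\ge1$ and take $S$ from Corollary~\ref{cor:upper}. A component of diameter at least $R$ is at distance at least $R$ from every other component. So the families that the corollary provides on these components merge into $R$-disjoint families $\mathcal U_0,\ldots,\mathcal U_{h(G)}$. The union of the remaining components has diameter at most $2R$, and we add it to $\mathcal U_0$ as a single member. Hence $(R,\max\{S,2R\})\text{-}\dim\Box_{(N_i)}G\le h(G)$.
\end{proof}

\begin{remark*}
The same proof bounds by $h(G)$ the asymptotic dimension of the \emph{full} box space, formed from all finite quotients of $G$. The bound obtained for that space in \cite[Section~4]{DT} is exponential in the degree of growth. Furthermore, the proof of Corollary~\ref{cor:upper} uses only the transitive right action of $G$ on $X$, so it applies unchanged to the Schreier graphs of all subgroups of finite index, normal or not. This establishes, for finitely generated virtually nilpotent groups, the upper bound stated in \cite{FW}, whose original proof has a gap (see \cite[Section~1]{Pil}).
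\end{remark*}

\end{document}
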